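\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\Cb}{\Ch^\bullet}
\newcommand{\Hb}{H^\bullet}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ot}{\otimes}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notn}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{$A_3$-formality for Demushkin groups via a cyclic identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of P\'al and Quick that the $\F_2$-cochain algebra of every pro-$2$ Demushkin group is $A_3$-formal.
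We show that, for any profinite group, the operation $m_3$ can be chosen such that its cyclic sums vanish on classes of degree one.
When the cup product is non-degenerate, one explicit correction then removes $m_3$.
The proof uses neither the classification of Demushkin groups nor Koszulity.
The same identity settles the case of odd primes, including the exception at the prime $3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a profinite group, and let $\Cb(G,\F_2)$ be its differential graded algebra of continuous cochains.
The cohomology of this algebra carries higher operations $m_3,m_4,\ldots$, which refine Massey products and depend on choices.
The algebra is called \emph{formal} if the choices can be made such that all these operations vanish, and \emph{$A_3$-formal} if they can be made such that $m_3$ vanishes.
Hopkins--Wickelgren asked in \cite[Question 1.4]{HW} whether formality holds for absolute Galois groups, and Positselski gave counterexamples among local fields in \cite[\S 6]{Po}.
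P\'al--Quick then proved in \cite{PQ2} that $A_3$-formality does hold for pro-$2$ Demushkin groups, a class which contains the maximal pro-$2$ Galois groups of the $\ell$-adic fields.

\subsection{Demushkin groups and the main result}
Our aim is to derive their theorem from a short computation with cochains.

\begin{definition}\label{def:Demushkin}
A \emph{Demushkin group} at the prime $p$ is a pro-$p$ group $G$ for which $H^1(G,\F_p)$ is finite, $H^2(G,\F_p)$ is one-dimensional, and the cup product pairing on $H^1(G,\F_p)$ is non-degenerate.
\end{definition}

The main result is \cite[Theorem 1.2]{PQ2}, which we prove in Section \ref{sec:pro-2}.

\begin{theorem}[P\'al--Quick]\label{thm:main}
For every pro-$2$ Demushkin group $G$, the differential graded algebra $\Cb(G,\F_2)$ is $A_3$-formal.
\end{theorem}

Our method also yields the corresponding result for odd primes, \cite[Theorem 1.2]{PQodd}.
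Recall that the abelianisation of a pro-$p$ Demushkin group has the form $\Z_p/q\Z_p \times \Z_p^{d-1}$, where the invariant $q$ is either $0$ or $p^f$ with $f \ge 1$.

\begin{theorem}[P\'al--Quick]\label{thm:odd}
For an odd prime $p$ and a pro-$p$ Demushkin group $G$, the algebra $\Cb(G,\F_p)$ is $A_3$-formal if and only if $q \ne 3$.
\end{theorem}

\subsection{Relation to earlier work}
The proof of Theorem \ref{thm:main} in \cite{PQ2} computes the canonical class of Benson--Krause--Schwede \cite{BKS} in Hochschild cohomology.
It relies on the Koszulity of $\Hb(G,\F_2)$, proved in \cite{MPQT}, on Dwyer's description of Massey products by unipotent representations, and on the classification of Demushkin, Serre, and Labute.
The class is evaluated on an explicit basis for each type of relation, using matrices of size up to eight.
In the later paper \cite{PQalg}, P\'al--Quick determine the exact range of $n$ for which a Demushkin group is $A_n$-formal.
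Their result \cite[Theorem 1.2]{PQalg} contains both theorems above and goes well beyond them.
It is obtained from a criterion which, under Koszulity, expresses $A_n$-formality in terms of truncations of the completed group algebra, and the groups are again treated in families.
The argument below is specific to $m_3$, but it needs none of these tools and never chooses a presentation of $G$.

The ingredients have classical origins.
The homotopy in Section \ref{sec:cyclic} is a case of Steenrod's $\cup_1$-product \cite{Steenrod}.
Proposition \ref{prop:cyclic} is a version for $m_3$ of the cyclic relation among triple Massey products, see Kraines \cite{Kraines}, which rests on the formula of Hirsch \cite{Hirsch}.
Related commutativity relations in group cohomology appear in \cite{EM} and, at the level of cochains, in \cite{HWW}.
The use of Poincar\'e duality to remove higher operations is familiar in characteristic zero, see \cite{Miller} and \cite{FL}.
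What we add is the observation that the cyclic relation can be arranged for \emph{all} triples of degree one classes at once, with no assumption on their cup products, and that this alone implies Theorem \ref{thm:main}.

\subsection{Outline of the proof}
For an infinite Demushkin group, only the component $m_3 \colon (H^1)^{\ot 3} \to H^2$ matters.
We first arrange that
\begin{align}\label{eq:cyclic}
m_3(a,b,c) + m_3(b,c,a) + m_3(c,a,b) = 0 \quad \text{for all } a,b,c \in H^1.
\end{align}
This is possible for every profinite group.
We are then still free to add $\lambda(a,b)\,c + a\,\lambda(b,c)$ to $m_3(a,b,c)$, for any bilinear map $\lambda \colon H^1 \times H^1 \to H^1$.
By non-degeneracy, $\lambda$ can be chosen such that these two terms are the second and third summands of \eqref{eq:cyclic}.
The corrected operation is therefore zero.

\subsection{Contents}
In Section \ref{sec:background}, we fix notation and state the two classical results that we quote.
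In Section \ref{sec:cyclic}, we prove \eqref{eq:cyclic}, and in Section \ref{sec:pro-2} we deduce Theorem \ref{thm:main}.
Section \ref{sec:odd} treats odd primes and is not needed for the main result.
Until that section, all coefficients are in $\F_2$.

\section{Cochains, $A_3$-formality, and Demushkin groups}\label{sec:background}

In this section, we collect the standard material on which the proof is based.

\subsection{Continuous cochains}
For a profinite group $G$, we write $\Ch^n$ for the space of continuous maps $G^n \to \F_2$.
The differential and the product of $\Cb = \Cb(G,\F_2)$ are
\begin{align*}
(\delta\varphi)(g_1,\ldots,g_{n+1}) &= \varphi(g_2,\ldots,g_{n+1}) + \sum_{i=1}^n \varphi(g_1,\ldots,g_ig_{i+1},\ldots,g_{n+1}) \\
&\quad + \varphi(g_1,\ldots,g_n), \\
(\varphi \cup \psi)(g_1,\ldots,g_{n+k}) &= \varphi(g_1,\ldots,g_n)\,\psi(g_{n+1},\ldots,g_{n+k}),
\end{align*}
for $\varphi \in \Ch^n$ and $\psi \in \Ch^k$.
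The cohomology algebra $\Hb$ is commutative.
We reserve the symbol $\cup$ for cochains and write $xy$ for the product in $\Hb$.
There are no non-zero coboundaries in degree one, so we identify $H^1$ with the space of $1$-cocycles, i.e., of continuous homomorphisms $G \to \F_2$.

\subsection{The operation $m_3$}
A \emph{minimal model} of $\Cb$ is an $A_\infty$-structure $(m_n)_{n \ge 1}$ on $\Hb$, with $m_1=0$ and $m_2$ the usual product, together with an $A_\infty$-morphism $(f_n)_{n\ge 1} \colon \Hb \to \Cb$ such that $f_1$ induces the identity on cohomology; see \cite{Keller}.
Thus $\Cb$ is $A_3$-formal if it has a minimal model with $m_3=0$.

\begin{definition}\label{def:pair}
A \emph{transfer pair} $(f_1,f_2)$ consists of a graded linear map $f_1 \colon \Hb \to \Cb$ sending each class to a cocycle representing it, and a linear map $f_2 \colon \Hb \ot \Hb \to \Cb$ of degree $-1$, such that
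\begin{align}\label{eq:f2}
\delta f_2(x,y) = f_1(xy) + f_1(x) \cup f_1(y)
\end{align}
and $f_2(1,x) = f_2(x,1) = 0$ for all $x,y \in \Hb$.
\end{definition}

Note that necessarily $f_1(1)=1$ and $f_1(a) = a$ for $a \in H^1$.
Transfer pairs exist, because the right-hand side of \eqref{eq:f2} is a coboundary, is bilinear in $(x,y)$, and is zero if $x=1$ or $y=1$.
For a transfer pair, we set
\begin{align}\label{eq:Phi}
\Phi(x,y,z) \coloneqq f_1(x) \cup f_2(y,z) + f_2(x,y) \cup f_1(z) + f_2(xy,z) + f_2(x,yz).
\end{align}
By \eqref{eq:f2}, this is a cocycle.
It is zero whenever one of $x,y,z$ equals $1$, since two of the four terms then vanish and the other two are equal.

Kadeishvili's construction of the minimal model \cite[Theorem 1 and its proof]{Kad} is an induction in which each $f_n$ is an arbitrary solution of the $n$th equation for an $A_\infty$-morphism.
It applies to any differential graded algebra over a field, and in our notation it gives the following; compare \cite[Section 5]{BKS}.

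\begin{theorem}[Kadeishvili]\label{thm:Kad}
Every transfer pair $(f_1,f_2)$ extends to a minimal model of $\Cb$, and in this model $m_3(x,y,z)$ is the cohomology class of $\Phi(x,y,z)$.
\end{theorem}

We may therefore speak of the operation $m_3 = [\Phi]$ of a transfer pair.

\subsection{Demushkin groups}
Apart from Definition \ref{def:Demushkin}, we need only the following fact, see \cite[Theorem 3.7.2 and Proposition 3.9.10]{NSW}.

\begin{theorem}\label{thm:cd}
If $G$ is a pro-$p$ Demushkin group, then either $G \cong \Z/2$ or $H^n(G,\F_p) = 0$ for all $n \ge 3$.
\end{theorem}

\section{The cyclic identity}\label{sec:cyclic}

Throughout this section, $G$ is an arbitrary profinite group.

\begin{notn}
For $a \in H^1$ and $\varphi \in \Ch^n$, we define $h_a\varphi \in \Ch^n$ by
\[
(h_a\varphi)(g_1,\ldots,g_n) \coloneqq a(g_1 \cdots g_n)\,\varphi(g_1,\ldots,g_n).
\]
This is bilinear in $a$ and $\varphi$.
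For $a,b,c \in H^1$, we let $\pi_{a,b,c} \in \Ch^1$ be the function $g \mapsto a(g)b(g)c(g)$, and $\cyc$ denotes the sum over the three cyclic permutations of $(a,b,c)$.
\end{notn}

\begin{lemma}\label{lemma:homotopy}
For $a,b,c \in H^1$ and $\varphi \in \Ch^n$, we have
\begin{align}
h_a\delta\varphi + \delta h_a\varphi &= a \cup \varphi + \varphi \cup a, \label{eq:homotopy} \\
\cyc h_a(b \cup c) &= \delta\pi_{a,b,c}. \label{eq:cube}
\end{align}
\end{lemma}

\begin{proof}
Evaluate $h_a\delta\varphi$ and $\delta h_a\varphi$ at $(g_1,\ldots,g_{n+1})$.
In the former, every term of $\delta\varphi$ is multiplied by $a(g_1\cdots g_{n+1})$.
In the latter, the same is true except that $g_1$ is missing from the product in the first term and $g_{n+1}$ is missing in the last.
Since $a$ is a homomorphism, the difference is
\[
a(g_1)\,\varphi(g_2,\ldots,g_{n+1}) + \varphi(g_1,\ldots,g_n)\,a(g_{n+1}).
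\]
This proves \eqref{eq:homotopy}.
For \eqref{eq:cube}, write $a_i = a(g_i)$, $b_i = b(g_i)$, and $c_i = c(g_i)$.
The value of the left-hand side at $(g_1,g_2)$ is
\[
(a_1+a_2)b_1c_2 + (b_1+b_2)c_1a_2 + (c_1+c_2)a_1b_2.
\]
These are the six monomials of $(a_1+a_2)(b_1+b_2)(c_1+c_2) = \pi_{a,b,c}(g_1g_2)$ other than $a_1b_1c_1 = \pi_{a,b,c}(g_1)$ and $a_2b_2c_2 = \pi_{a,b,c}(g_2)$.
\end{proof}

\begin{proposition}\label{prop:cyclic}
There is a transfer pair whose operation $m_3$ satisfies \eqref{eq:cyclic}.
\end{proposition}

\begin{proof}
Take any transfer pair, and redefine $f_2$ on $H^1 \ot H^2$ by
\begin{align}\label{eq:choice}
f_2(a,w) \coloneqq f_2(w,a) + h_af_1(w) \quad \text{for } a \in H^1,\ w \in H^2.
\end{align}
The result is again a transfer pair, since \eqref{eq:homotopy} for the cocycle $f_1(w)$ gives
\begin{align*}
\delta f_2(a,w) &= \bigl(f_1(wa) + f_1(w) \cup a\bigr) + \bigl(a \cup f_1(w) + f_1(w) \cup a\bigr) \\
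&= f_1(aw) + a \cup f_1(w).
\end{align*}
Now let $a,b,c \in H^1$.
We sum \eqref{eq:Phi} cyclically and collect the terms involving $f_2(b,c)$ or $bc$.
Using \eqref{eq:homotopy} and \eqref{eq:choice}, then \eqref{eq:f2}, and finally \eqref{eq:cube}, we get
\begin{align*}
\cyc \Phi(a,b,c)
&= \cyc \bigl( a \cup f_2(b,c) + f_2(b,c) \cup a + f_2(bc,a) + f_2(a,bc) \bigr) \\
&= \cyc \bigl( \delta h_af_2(b,c) + h_a\delta f_2(b,c) + h_af_1(bc) \bigr) \\
&= \cyc \bigl( \delta h_af_2(b,c) + h_a(b \cup c) \bigr) \\
&= \delta \Bigl( \pi_{a,b,c} + \cyc h_af_2(b,c) \Bigr).
\end{align*}
Passing to cohomology classes yields \eqref{eq:cyclic}.
\end{proof}

\section{Pro-$2$ Demushkin groups}\label{sec:pro-2}

We now combine the cyclic identity with the non-degeneracy of the cup product.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:Kad}, it suffices to find a transfer pair whose operation $m_3$ is zero.
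If $G = \Z/2$, then $\Hb = \F_2[\chi]$ with $\chi \in H^1$, and we can take $f_1(\chi^n) = \chi \cup \cdots \cup \chi$ and $f_2 = 0$.
By Theorem \ref{thm:cd}, we may thus assume $H^n = 0$ for $n \ge 3$.

Let $(f_1,f_2)$ and $m_3$ be as in Proposition \ref{prop:cyclic}.
By Definition \ref{def:Demushkin}, the cup product induces an isomorphism $H^1 \to \Hom(H^1,H^2)$.
Hence there is a unique linear map $\lambda \colon H^1 \ot H^1 \to H^1$ with
\[
\lambda(a,b)\,c = m_3(b,c,a) \quad \text{for all } a,b,c \in H^1.
\]
Let $f_2'$ be equal to $f_2 + \lambda$ on $H^1 \ot H^1$ and to $f_2$ in all other bidegrees.
The values of $\lambda$ are cocycles, so $(f_1,f_2')$ is a transfer pair.
Let $m_3'$ be its operation.
For $a,b,c \in H^1$, only the first two terms of \eqref{eq:Phi} have changed, and therefore
\begin{align*}
m_3'(a,b,c) &= m_3(a,b,c) + \lambda(a,b)\,c + \lambda(b,c)\,a \\
&= m_3(a,b,c) + m_3(b,c,a) + m_3(c,a,b) = 0.
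\end{align*}
Any other triple of homogeneous classes either has an entry of degree zero, in which case the cocycle \eqref{eq:Phi} vanishes, or has total degree at least $4$, in which case the value of $m_3'$ lies in some $H^n$ with $n \ge 3$.
Thus $m_3' = 0$.
\end{proof}

\begin{remark}
The canonical class of \cite{BKS} is by definition the Hochschild class of $[\Phi]$ for any transfer pair.
The proof therefore also shows directly that the canonical class of $G$ is zero, which is the form in which the theorem is established in \cite{PQ2}.
\end{remark}

\section{Demushkin groups at odd primes}\label{sec:odd}

In this section, $p$ is odd, $G$ is a pro-$p$ Demushkin group, and the coefficients are $\F_p$.
We first restore the signs, and then we repeat the correction of Section \ref{sec:pro-2}.

\subsection{The cyclic identity with signs}
The differential $\delta$ is now the usual alternating sum.
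With the conventions of \cite{Keller}, formulas \eqref{eq:f2} and \eqref{eq:Phi} become
\begin{align*}
\delta f_2(x,y) &= f_1(xy) - f_1(x) \cup f_1(y), \\
\Phi(x,y,z) &= (-1)^{|x|} f_1(x) \cup f_2(y,z) - f_2(x,y) \cup f_1(z) - f_2(xy,z) + f_2(x,yz).
\end{align*}
Theorem \ref{thm:Kad} remains valid, and $\Phi$ still vanishes if one argument is $1$.
Conversely, in any minimal model, $f_2$ satisfies the first formula and $m_3 = [\Phi]$.
The proof of Lemma \ref{lemma:homotopy} gives
\[
h_a\delta\varphi - \delta h_a\varphi = a \cup \varphi - (-1)^n \varphi \cup a
\quad \text{and} \quad
\cyc h_a(b \cup c) = -\delta\pi_{a,b,c}.
\]
Hence \eqref{eq:choice}, with no change of sign, again defines a transfer pair, and for this pair
\begin{align*}
\cyc \Phi(a,b,c) &= \cyc \bigl( \delta h_af_2(b,c) - h_a\delta f_2(b,c) + h_af_1(bc) \bigr) \\
&= \delta \Bigl( -\pi_{a,b,c} + \cyc h_af_2(b,c) \Bigr).
\end{align*}
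So Proposition \ref{prop:cyclic} holds over $\F_p$.

\subsection{The remaining obstruction}
At the prime $3$, the cyclic identity says nothing about $m_3(a,a,a)$.
This value is given by a special case of a formula of Kraines \cite{Kraines}, whose short proof we include.

\begin{lemma}\label{lemma:Bockstein}
Let $p=3$, and let $\beta \colon H^1 \to H^2$ be the Bockstein map associated with $\Z/9 \to \Z/3$.
In every minimal model, $m_3(a,a,a) = -\beta(a)$ for all $a \in H^1$.
\end{lemma}

\begin{proof}
Since $a^2 = 0$ in $H^2$, the cochain $u = f_2(a,a)$ satisfies $\delta u = -a \cup a$, and $-m_3(a,a,a)$ is the class of $a \cup u + u \cup a$.
By graded commutativity, this class does not change when a cocycle is added to $u$.
We may therefore take $u = \binom{a}{2}$.
If $i,j \in \{0,1,2\}$ represent $a(g_1)$ and $a(g_2)$, then
\[
(a \cup u + u \cup a)(g_1,g_2) = i\binom{j}{2} + \binom{i}{2}j = \binom{i+j}{3}.
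\]
Modulo $3$, this is $1$ for $i+j \ge 3$ and $0$ otherwise, which is the standard cocycle representing $\beta(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
For $p=3$, the map $\beta$ is zero exactly when every character $G \to \Z/3$ lifts to $\Z/9$, i.e., when $q \ne 3$.
By Lemma \ref{lemma:Bockstein}, $\Cb$ is thus not $A_3$-formal if $q=3$.

Assume $q \ne 3$, and choose a transfer pair satisfying \eqref{eq:cyclic}.
Then $m_3(a,a,a) = 0$ for all $a \in H^1$, by \eqref{eq:cyclic} if $p \ne 3$ and by Lemma \ref{lemma:Bockstein} if $p=3$.
We claim that there is a trilinear map $t \colon (H^1)^3 \to H^2$ with
\[
t(a,b,c) - t(b,c,a) = m_3(a,b,c).
\]
It suffices to define $t$ on triples of elements of a basis of $H^1$, one cyclic orbit at a time.
We put $t(a,a,a) \coloneqq 0$.
In each orbit of length three, we pick a triple $(a,b,c)$ and put
\[
t(a,b,c) \coloneqq 0, \quad t(b,c,a) \coloneqq -m_3(a,b,c), \quad t(c,a,b) \coloneqq m_3(c,a,b).
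\]
Two of the three required equations hold by definition, and the third is \eqref{eq:cyclic}.
This proves the claim.

By non-degeneracy, $t(a,b,c) = \lambda(a,b)\,c$ for a linear map $\lambda \colon H^1 \ot H^1 \to H^1$.
Adding $\lambda$ to $f_2$ replaces $m_3(a,b,c)$ by
\[
m_3(a,b,c) - \lambda(a,b)\,c - a\,\lambda(b,c) = m_3(a,b,c) - t(a,b,c) + t(b,c,a) = 0.
\]
All other components of the new operation vanish by Theorem \ref{thm:cd}, exactly as in Section \ref{sec:pro-2}.
\end{proof}

\end{document}
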